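\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\n}{\mathsf n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\title{Exact rate of convergence and threshold behavior of the perfectly matched layer method in quasi-cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
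\maketitle

\begin{abstract}
We study the perfectly matched layer method for the Dirichlet Laplacian in a quasi-cylindrical domain. We prove that the method converges exponentially if and only if the spectral parameter is neither an eigenvalue nor a threshold. We find the exact exponent, which is twice the one known before. We then treat thresholds of any multiplicity. If the end of the domain has an asymptotic expansion in powers, the method converges precisely when the limiting absorption principle holds, and an effective potential determines the exact rate. For general ends this equivalence is false: we construct a planar domain in which the principle holds at a threshold while the method diverges for generic values of the scaling parameter.
\end{abstract}

\section{Introduction}
Perfectly matched layers (PMLs), which go back to B\'erenger~\cite{Ber}, are a standard device for replacing a scattering problem by a problem in a bounded domain. We consider them for the Dirichlet Laplacian $\Delta\ge0$ in a quasi-cylindrical domain $\G\subset\R^{n+1}$. The end of such a domain approaches a semi-cylinder $\R_+\times\Omega$ analytically, but possibly very slowly. The eigenvalues $\nu_j$ of the Dirichlet Laplacian in $\Omega$ are called thresholds. Kalvin~\cite{K} proved that if $\mu_0\in\R$ is neither a threshold nor an eigenvalue of $\Delta$, then truncation of the layer at a distance $R$ perturbs the outgoing solution of $(\Delta-\mu_0)u=f$ by $O(e^{-\beta R})$ for every $\beta$ less than
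\begin{equation}\label{bstar}
\beta_*=\min_j\bigl|\Im\{(1+\lambda)\sqrt{\mu_0-\nu_j}\}\bigr|.
\end{equation}
Here $\lambda$ is the parameter of the complex scaling. Neumann Laplacians are treated in~\cite{K2}. As far as we know, these are the strongest results available for such domains. They do not identify the true rate, and they exclude the thresholds.

We show that the error is $e^{-2\beta_*R+o(R)}$, with matching upper and lower bounds, and that the assumptions of~\cite{K} on $\mu_0$ are necessary for exponential convergence (Theorem~\ref{main}). This holds in every quasi-cylindrical domain and for arbitrarily large $|\lambda|$.

With a threshold we associate a matrix potential $V$ on the axis of the end. For ends that have an expansion in powers, and for a class that includes logarithmically slow ends, we prove that the PML method converges if and only if the limiting absorption principle holds (Theorem~\ref{thr}). For a simple threshold with $V\sim qx^{-a}$, the error of a convergent method is $\exp(-(c+o(1))R^{1-a/2})$ if $a<2$, and $R^{-\sqrt{1+4q}+o(1)}$ if $a=2$ and $q>-1/4$. For an end of power type with $a=2$ and $q<-1/4$, both the method and the principle fail. Some assumption on the end is unavoidable: in Theorem~\ref{counter} the principle holds and the method diverges. We do not decide whether, for an arbitrary end, convergence of the method at a threshold implies the principle.

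In straight ducts the doubled exponent can be read off from modal expansions; see~\cite{BBL,Kim,TXY}. The last two papers also restore exponential convergence at cut-off frequencies by changing the boundary condition at the end of the layer. A doubled exponent for radial layers at high frequency is obtained in~\cite{GLS}. The resolvent near thresholds is studied in~\cite{CD,RT} for straight ends. For Schr\"odinger operators at zero energy see~\cite{Yaf,FS} (slowly decaying potentials) and~\cite{SW} (inverse square potentials).

We take the complex scaling and the idea of Lemma~\ref{compare} from~\cite{K}. We regard truncation as a Galerkin method and use coercivity up to a modal transformation, as in~\cite{HN,Hal}. The upper bound comes from the Aubin--Nitsche duality argument, and the lower bound from an invariant cone of Poincar\'e--Perron type. The Liouville transformation with Langer's correction lets us treat thresholds and other values of $\mu_0$ together.

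The plan is as follows. Section~\ref{s2} fixes the setting. In Section~\ref{s3} we define the effective potential, and in Section~\ref{s4} we diagonalize the PML operator at infinity. Section~\ref{s5} relates the limiting absorption principle to stability of the method. Section~\ref{s6} gives two-sided estimates for solutions in infinite layers. The main theorems are in Section~\ref{s7}; their negative assertions and the counterexample are proved in Section~\ref{s8}.

\section{Preliminaries}\label{s2}
Let $\Omega\subset\R^n$ and $\G\subset\R^{n+1}$ be domains with smooth boundaries, and let $\Omega$ be bounded. Suppose that $\G$ consists of a bounded part and an end $\varkappa(\R_+\times\Omega)$, where $\varkappa$ is a diffeomorphism. As in~\cite{K} we assume:
\begin{enumerate}
\item[\it i.] $x\mapsto\varkappa(x,\cdot)\in C^\infty(\overline\Omega)$ extends holomorphically to a sector $\mathbb S_\alpha=\{|\arg z|<\alpha\}$;
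\item[\it ii.] the Jacobian matrix $\varkappa'(z,\cdot)$ tends to $\Id$ in $C^\infty(\overline\Omega)$ as $z\to\infty$ in $\mathbb S_\alpha$.
\end{enumerate}
We allow any $\alpha\le\pi/2$. We use the coordinates $(x,y)$ on the end and put $x=0$ elsewhere. Let $\G_R=\{x<R\}$ and $\G_\infty=\G$.

Asymptotic relations in $z$ are understood as $z\to\infty$, uniformly in closed subsectors of $\mathbb S_\alpha$. By Cauchy's estimates, differentiating such a relation between holomorphic functions gains a factor $|z|^{-1}$. The end is of \emph{power type} if $\varkappa'$ has an asymptotic expansion $\Id+\sum_k z^{-\sigma_k}h_k(y)$ in $C^\infty(\overline\Omega)$, where $0<\sigma_1<\sigma_2<\dots\to\infty$.

Put $\mathsf g=\varkappa'^\top\varkappa'$, $\rho=\det\varkappa'$, and $A=\rho\,\mathsf g^{-1}$. Fix $\theta_0<\alpha$, and take $r>0$ so large that
\begin{equation}\label{rlarge}
\|A(z,y)-\Id\|+|\rho(z,y)-1|\le\tfrac12\cos\theta_0\quad\text{for }|\arg(z-r)|\le\theta_0 .
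\end{equation}
Let $s$ be smooth, with $s(x)=0$ for $x\le0$, $0\le s'\le1$, and $s'(x)=1$ for large $x$. We set
\[
\gamma(x)=x+\lambda s(x-r),\qquad \omega=1+\lambda,\qquad \theta=\arg\omega,
\]
and assume that $0<\theta<\theta_0$. This corresponds to outgoing solutions; incoming ones are obtained by complex conjugation. Along the end we write $z=\gamma(x)$, $dz=\gamma'dx$, $\partial_z=\gamma'^{-1}\partial_x$, and $D=(\partial_z,\nabla_y)$. Introduce the symmetric bilinear forms
\begin{align*}
\fm(u,v)&=\int_{\G_r}uv+\int_{x>r}\int_\Omega\rho\,uv\,dy\,dz,\\
\fa_\mu(u,v)&=\int_{\G_r}\nabla u\cdot\nabla v+\int_{x>r}\int_\Omega A\,Du\cdot Dv\,dy\,dz-\mu\,\fm(u,v).
\end{align*}
We identify a form with the operator $u\mapsto\fa_\mu(u,\cdot)$ into the dual space. Since $|\arg\gamma'|<\theta_0$, condition~\eqref{rlarge} gives $\Re\fa_\mu(u,\bar u)\ge c\|u\|^2_{H^1}$ for $\mu<0$. Hence G\aa rding's and Caccioppoli's inequalities hold for all $\mu$.

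Fix $\mu_0\in\R$, and write $\fa^\epsilon=\fa_{\mu_0+i\epsilon}$ and $\fa=\fa^0$. The problem with a finite PML is to find $v_R\in H^1_0(\G_R)$ such that
\begin{equation}\label{PML}
\fa(v_R,v)=\fm(F,v)\quad\text{for all }v\in H^1_0(\G_R).
\end{equation}
This is the weak form of the equation $(\Delta_{\lambda,r}-\mu_0)v_R=F$ of~\cite{K}. It is Fredholm of index zero. Functions on $\G_R$ are extended by zero.

We say that the \emph{limiting absorption principle holds} at $\mu_0$ if $(\Delta-\mu_0-i\epsilon)^{-1}f$ converges in $L^2(\G_r)$ as $\epsilon\downarrow0$ for every $f\in L^2(\G_r)$. The \emph{PML method converges} if \eqref{PML} is uniquely solvable for all large $R$, and $v_R$ converges in $L^2(\G_r)$ as $R\to\infty$ for every $F=f\in L^2(\G_r)$. It \emph{converges exponentially} if, in addition, there is $\beta>0$ such that the distance to the limit is $O(e^{-\beta R})$ for every such $f$.

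\begin{lemma}\label{ucp}
Let $r\le R\le\infty$, $u\in H^1_{\rm loc}(\G_R)$, and $\fa_\mu(u,v)=0$ for all $v\in C_c^\infty(\G_R)$. If $u$ vanishes on a nonempty open set, then $u=0$.
\end{lemma}
\begin{proof}
We use Calder\'on's theorem~\cite{Cal}, \cite[\S8.9]{Hor}. It states that an elliptic equation with smooth complex coefficients and principal symbol $p$ has unique continuation across a hypersurface with normal $N$, provided that $\tau\mapsto p(\xi+\tau N)$ has only simple roots for all real $\xi$ not parallel to $N$. In our case $p$ is quadratic and $\Re p>0$. By a linear homotopy to $|\xi|^2$, the two roots lie in opposite open half-planes. So the theorem applies to every hypersurface, and $\G_R$ is connected.
\end{proof}

\section{Effective potential at a threshold}\label{s3}
In this section $\mu_0$ is a threshold of multiplicity $m$. Let $N$ be its eigenspace, and let $N^\perp$ consist of the functions in $H^1_0(\Omega)$ orthogonal to $N$. Write $\langle\varphi,\psi\rangle=\int_\Omega\varphi\psi\,dy$, number the rows and columns of $A$ from $0$ to $n$, and set
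\[
\mathsf b(z)\varphi=\sum_{k\ge1}A_{0k}\partial_k\varphi,\qquad
\mathsf c(z)[\varphi,\psi]=\sum_{k,l\ge1}\langle A_{kl}\partial_k\varphi,\partial_l\psi\rangle-\mu_0\langle\rho\varphi,\psi\rangle .
\]
A \emph{frame} is a row $\Phi=(\Phi_1,\dots,\Phi_m)$ of $H^1_0(\Omega)$-valued functions that are holomorphic for large $z$, are real for real $z$, tend to an orthonormal basis of $N$, and satisfy
\begin{equation}\label{frame}
\mathsf c(z)[\Phi_j(z),\psi]=0\quad\text{for all }\psi\in N^\perp .
\end{equation}
The limit of $\mathsf c(z)$ is invertible on $N^\perp$. Hence each real orthonormal basis $\{\phi_j\}$ of $N$ determines a frame with $\Phi_j-\phi_j\in N^\perp$. Define the $m\times m$ matrices
\[
M_{ij}=\mathsf c[\Phi_i,\Phi_j],\qquad B_{ij}=\langle\mathsf b\Phi_j,\Phi_i\rangle,\qquad P_{ij}=\langle\mathsf b\Phi_j,\Phi_i'\rangle,
\]
and let $S$ and $K$ be the symmetric and skew-symmetric parts of $B$. The \emph{effective potential} of the frame is
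\begin{equation}\label{V}
V=M-S'+P+P^\top .
\end{equation}
It is symmetric, $V=o(1)$, and $V-M=o(z^{-1})$. If a holomorphic matrix $O(z)$ is real for real $z$ and tends to an orthogonal matrix, then $\Phi O$ is again a frame. Direct substitution shows that its potential is
\begin{equation}\label{change}
O^\top VO+O'^\top KO+(O'^\top KO)^\top .
\end{equation}

\begin{lemma}\label{skew}
In every frame, $K_{ij}=o\bigl(\max_l|V_{il}|+\max_l|V_{jl}|+|z|^{-1}\bigr)$.
\end{lemma}
\begin{proof}
Fix $y_0\in\Omega$, and let $e(z)=\partial_z\varkappa(z,y_0)$. By Cauchy's estimates $\partial_z\nabla_y\varkappa=o(z^{-1})$, so $\partial_z\varkappa=e+o(z^{-1})$. The function
\[
p=e\cdot(\varkappa(z,y)-\varkappa(z,y_0))/(e\cdot e)
\]
tends to zero in $C^1(\overline\Omega)$, and $\mathsf g_{l0}/\mathsf g_{00}=\partial_lp+o(z^{-1})$ for $l\ge1$. The identity $A\mathsf g=\rho\Id$ now gives $A_{0k}=-\sum_{l\ge1}A_{kl}\partial_lp+o(z^{-1})$. Therefore
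\[
2K_{ij}=\mathsf c[\Phi_i,p\Phi_j]-\mathsf c[\Phi_j,p\Phi_i]+o(z^{-1}).
\]
Modulo $N^\perp$, the function $p\Phi_j$ is a combination of $\Phi_1,\dots,\Phi_m$ with coefficients $o(1)$. It remains to use~\eqref{frame} and $M=V+o(z^{-1})$.
\end{proof}

\begin{definition}\label{reg}
The threshold is \emph{regular} if in some frame
\begin{equation}\label{diag}
V_{ij}=\delta_{ij}V_j+o(\ell_i\ell_j),\qquad\ell_j=|V_j|^{1/2}+|z|^{-1},
\end{equation}
where each function $V_j$ is of one of the following two kinds.
\begin{enumerate}
\item \emph{Long-range}: $V_j$ is holomorphic and zero-free for large $z$, real for real $z$, and $zV_j'/V_j\to-a_j$ with $0\le a_j<2$.
\item \emph{Inverse square}: $V_j=q_jz^{-2}$ with $q_j>-1/4$. In this case we put $a_j=2$.
\end{enumerate}
We also require that $|V_i(x)/V_j(x)|$ have a limit in $[0,\infty]$ as $x\to+\infty$ whenever $V_i$ and $V_j$ are both long-range.
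\end{definition}

For a long-range function, $|V_j(z)|=|z|^{-a_j+o(1)}$ and $V_j(z)/V_j(|z|)-e^{-ia_j\arg z}\to0$. Below, $\eta$ denotes a small positive number that may decrease from line to line.

\begin{proposition}\label{power}
Let the end be of power type. For every threshold there is a frame in which \eqref{diag} holds with $V_j=q_jz^{-a_j}$ and remainder $O(|z|^{-\eta}\ell_i\ell_j)$. Here $q_j\in\R$, $0<a_j\le2$, and $q_j\ne0$ if $a_j<2$.
\end{proposition}
\begin{proof}
Start from a frame with $\Phi_j-\phi_j\in N^\perp$. By the Neumann series, this frame and its matrices have expansions in powers with real coefficients. The changes of frame below preserve this property.

Suppose, by induction on $k\ge0$, that
\begin{itemize}
\item the assertion holds for $i,j\le k$, with $a_j<2$;
\item $V_{ij}=O(|z|^{-1-\eta}\ell_j)$ for $j\le k<i$;
\item the block $V^\flat=(V_{ij})_{i,j>k}$ is $O(\ell_l^2)$ for every $l\le k$.
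\end{itemize}
If $V^\flat=O(z^{-2})$, a constant rotation that diagonalizes $\lim z^2V^\flat$ finishes the proof. Otherwise $V^\flat=z^{-a}(Q+O(z^{-\eta}))$ with $0<a<2$ and a real symmetric $Q\ne0$. After a constant rotation, $Q=\operatorname{diag}(q_{k+1},\dots,q_{k'},0,\dots,0)$ with nonzero $q_j$ and $k'>k$. Split $V^\flat$ into the corresponding blocks, and take
\[
O=\Id_k\oplus\begin{pmatrix}\Id&-(V^\flat_{11})^{-1}V^\flat_{12}\\0&\Id\end{pmatrix}=\Id+O(z^{-\eta}).
\]
Then $O^\top VO$ satisfies the induction hypothesis with $k'$ in place of $k$. The entries $O'_{li}=O(z^{-1-\eta})$ vanish unless $k<l\le k'<i$. For such $l$, Lemma~\ref{skew} gives $K_{lj}=O(\ell_j)$ if $j\le k$, and $K_{lj}=O(z^{-a/2})$ if $j>k$. Thus $(O'^\top KO)_{ij}$ vanishes for $i\le k'$. For $i>k'$ it is $O(|z|^{-1-\eta}\ell_j)$ if $j\le k'$, and $O(z^{-a})$ if $j>k'$. By~\eqref{change}, the hypothesis holds for $\Phi O$.
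\end{proof}

\begin{remark}\label{examples}
Consider the planar examples of~\cite{K}, where $\Omega=(0,1)$ and $m=1$. For $\varkappa=(x,y+\log(x+2))$ we get $V=\mu_0(z+2)^{-2}$. For $\varkappa=(\int_0^x\varphi,\psi(x)y)$ we have $\mathsf b=o(z^{-1})$, and hence
\[
V=\mu_0\varphi\,(\psi^{-1}-\psi)+o(z^{-2}).
\]
So all thresholds are regular if $\psi$ is $1$, $1+e^{-x}$, $1+1/\log(x+2)$, or $1+(x+1)^{-a}$ with $a>0$, $a\ne2$. If $\varphi=1$ and $\psi=1+(x+1)^{-2}$, the end is of power type and $q_1=-2\mu_0<-1/4$.
\end{remark}

\section{Diagonalization at infinity}\label{s4}
We call $\mu_0$ \emph{admissible} in any of three cases: it is not a threshold (then we put $m=0$); it is a regular threshold; or it is a threshold and the end is of power type. In the last two cases we also require $\theta\le\pi/4$, which is automatic in the setting of~\cite{K}, and we fix a frame from Definition~\ref{reg} or Proposition~\ref{power}. Until the end of Section~\ref{s6}, $\mu_0$ is admissible unless stated otherwise.

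Number the thresholds and their real orthonormal eigenfunctions $\phi_j$ so that $\phi_j=\lim\Phi_j$ for $j\le m$. For $j>m$ put $V_j=\nu_j-\mu_0$ and $a_j=0$. We refer to the indices $j$ as \emph{channels}. Define
\[
\kappa_j(z)=\begin{cases}
\sqrt{V_j(z)}&\text{if $j>m$ or $V_j$ is long-range},\\
z^{-1}\sqrt{q_j+1/4}&\text{if $V_j=q_jz^{-2}$, $q_j\ne-1/4$},\\
(2z\log z)^{-1}&\text{if $V_j=-z^{-2}/4$},
\end{cases}
\]
where the roots lie in $\R_+\cup(-i\R_+)$ for real $z$. A channel is \emph{oscillatory} if $V_j=q_jz^{-2}$ with $q_j<-1/4$. A computation gives
\begin{equation}\label{liou}
\kappa_j^2+\kappa_j^{1/2}(\kappa_j^{-1/2})''=V_j,
\end{equation}
except in long-range channels, where there is an error $O(z^{-2})=o(\ell_j^2)$.

Take $x_0>r+1$ large, so that in particular $\gamma'=\omega$ for $x\ge x_0$. In a channel that is not oscillatory, $\arg\kappa_j(\gamma(x))$ tends to $-a_j\theta/2$ or to $-a_j\theta/2-\pi/2$, and the second case occurs only for $a_j<2$. Hence in all such channels
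\begin{equation}\label{angles}
\Re(\omega\kappa_j)\ge c|\kappa_j|,\qquad\Re(-i\omega/\kappa_j)\ge c/|\kappa_j|,\qquad x\ge x_0 .
\end{equation}

For $x>x_0$ write
\[
u=\sum_{j\le m}u_j\Phi_j(z)+u^\perp,\qquad u^\perp=\sum_{j>m}u_j\phi_j,\qquad\hat u_j=\kappa_j^{1/2}u_j,
\]
and for $0\le\epsilon\le1$ put
\begin{align*}
\n_\epsilon(u)^2&=\sum_j\bigl(|\kappa_j|^{-1}|\partial_x\hat u_j|^2+|\kappa_j||\hat u_j|^2+\epsilon|u_j|^2\bigr),\\
\fb^\epsilon(u,v)&=\sum_j\int_{x>x_0}\bigl(\kappa_j^{-1}\partial_z\hat u_j\,\partial_z\hat v_j+\kappa_j\hat u_j\hat v_j-i\epsilon u_jv_j\bigr)\,dz .
\end{align*}
We omit $\epsilon$ when it is zero.

\begin{lemma}\label{model}
Let $u,v\in H^1_0(\G)$ have bounded supports, and let one of them vanish on $\G_{x_0}$. Then $\fa^\epsilon(u,v)=\fb^\epsilon(u,v)+\fr^\epsilon(u,v)$. Here $\fr^\epsilon$ is the integral over $x>x_0$ of a symmetric bilinear expression in $(u,\partial_xu)(x)$ and $(v,\partial_xv)(x)$, which is bounded by $\delta(x)\n_\epsilon(u)\n_\epsilon(v)$. The function $\delta$ is independent of $\epsilon$ and decreases to zero. For ends of power type, $\delta(x)=O(x^{-\eta})$.
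\end{lemma}
\begin{proof}
Put $w=(u_1,\dots,u_m)$, $\tilde w=(v_1,\dots,v_m)$, and
\[
\mathsf N(u)=|\partial_xw|+\sum_{j\le m}\ell_j|u_j|+\|\partial_xu^\perp\|_{L^2(\Omega)}+\|u^\perp\|_{H^1(\Omega)} .
\]
Let $\equiv$ denote equality up to total derivatives and terms of size $o(1)\mathsf N(u)\mathsf N(v)$. The integrand of $\fa$ is
\[
\langle A_{00}\partial_zu,\partial_zv\rangle+\mathsf c[u,v]+\langle\mathsf bu,\partial_zv\rangle+\langle\mathsf bv,\partial_zu\rangle .
\]
Since $\Phi'=o(z^{-1})$, the first term is $\equiv\sum_j\partial_zu_j\partial_zv_j$. By~\eqref{frame}, the second is $\equiv\tilde w\cdot Mw+\sum_{j>m}V_ju_jv_j$. Next, $\langle\mathsf bu^\perp,\partial_zv\rangle\equiv0$, and
\[
\langle\mathsf b\Phi w,\partial_zv^\perp\rangle\equiv-\langle(\mathsf b\Phi)'w+\mathsf b\Phi\,\partial_zw,v^\perp\rangle\equiv0 .
\]
So the last two terms of the integrand are
\[
\equiv\partial_z\tilde w\cdot Bw+\partial_zw\cdot B\tilde w+\tilde w\cdot(P+P^\top)w
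\equiv\tilde w\cdot(V-M)w+\sum_{i,j}K_{ij}(u_j\partial_zv_i+v_j\partial_zu_i).
\]
By Lemma~\ref{skew} and~\eqref{diag}, $K_{ij}=o(\ell_i+\ell_j)$. If $\ell_i=O(\ell_j)$, the term with $K_{ij}$ is $\equiv0$. Otherwise $\ell_j=O(\ell_i)$, so $K_{ij}=o(\ell_i)$ and $K_{ij}'=o(\ell_i/|z|)=o(\ell_i\ell_j)$. Then the term is $\equiv0$ after an integration by parts. Thus the integrand is $\equiv\sum_j(\partial_zu_j\partial_zv_j+V_ju_jv_j)$.

With $h=\kappa_j^{-1/2}$ we have
\[
\partial_zu_j\partial_zv_j=h^2\partial_z\hat u_j\partial_z\hat v_j-hh''\hat u_j\hat v_j+\partial_z(hh'\hat u_j\hat v_j).
\]
Together with~\eqref{liou}, this yields the integrand of $\fb$. Also $\langle\rho u,v\rangle=\sum_ju_jv_j+o(1)\|u(x)\|\|v(x)\|$, which takes care of the term with $\epsilon$.

Finally, $\mathsf N\le C\n$ unless some $V_j$ equals $-z^{-2}/4$, in which case $\mathsf N\le C(\log x)\n$. This happens only for ends of power type. For those ends every $o(1)$ above is $O(x^{-\eta})$, and the logarithms are absorbed.
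\end{proof}

Let $X^\epsilon$ be the Hilbert space of functions that belong to $H^1(\G_R)$ for all finite $R$, vanish on $\partial\G$, and have finite norm
\[
\|u\|_\epsilon^2=\|u\|^2_{H^1(\G_{x_0+1})}+\int_{x_0}^\infty\n_\epsilon(u)^2dx .
\]
Put $X=X^0$. If $\epsilon>0$ or $m=0$, then $X^\epsilon=H^1_0(\G)$. The variable $\int|\kappa_j|\,dx$ runs over a half-line, and in this variable the $j$th term of $\int\n(u)^2dx$ is the usual squared $H^1$ norm of $\hat u_j$. So functions with bounded support are dense in $X$. Hence $\fa^\epsilon$ extends to a form on $X^\epsilon$, bounded uniformly in $\epsilon$, for which Lemma~\ref{model} remains true.

Let $X_R^\epsilon$ be $H^1_0(\G_R)$ with the norm $\|\cdot\|_\epsilon$, and $X_\infty^\epsilon=X^\epsilon$. Let $Y_x$ consist of the elements of $X$ that vanish on $\G_x$. For $u$ vanishing on $\G_{x_0+1}$, define $\mathsf Tu$ by conjugating every $\hat u_j$. This is an antilinear isometry that preserves the support in $x$. By~\eqref{angles}, each non-oscillatory term of $\fb^\epsilon(u,\mathsf Tu)$ has real part at least $c$ times the corresponding term of $\|u\|_\epsilon^2$. So, in the absence of oscillatory channels, we can fix $x_1>x_0+1$ such that
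\begin{equation}\label{coer}
\Re\fa^\epsilon(u,\mathsf Tu)\ge c\|u\|_\epsilon^2\quad\text{if $u\in X^\epsilon$ vanishes on $\G_{x_1}$},\quad 0\le\epsilon\le1 .
\end{equation}
We also fix a smooth function $\chi(x)$ equal to $0$ for $x\le x_1$ and to $1$ for $x\ge x_1+1$.

\section{Limiting absorption principle}\label{s5}
In this section and the next we assume that there are no oscillatory channels. Let $\mathcal K\subset X$ be the kernel of $\fa$.

\begin{lemma}\label{apriori}
The operator $\fa:X\to X^*$ is Fredholm of index zero. For all small $\epsilon\ge0$, all large $R\le\infty$, and all $u\in X_R^\epsilon$,
\begin{equation}\label{est}
\|u\|_\epsilon\le C\bigl(\|\fa^\epsilon(u,\cdot)\|_{(X_R^\epsilon)^*}+\|u\|_{L^2(\G_r)}\bigr),
\end{equation}
with $C$ independent of $\epsilon$ and $R$. If $\mathcal K=\{0\}$, the last term can be omitted.
\end{lemma}
\begin{proof}
The difference $\fa^\epsilon(\chi u,v)-\fa^\epsilon(u,\chi v)$ is bounded by $C\|u\|_{H^1(\G_{x_1+1})}\|v\|_\epsilon$. Take $v=\mathsf T(\chi u)$, and use~\eqref{coer} and Caccioppoli's inequality. This gives~\eqref{est} with $\G_{x_1+2}$ in place of $\G_r$. For $\epsilon=0$ and $R=\infty$, it shows that $\fa$ has closed range and finite-dimensional kernel. By symmetry its index is zero.

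If \eqref{est} is false, there are $\epsilon_k\to0$, $R_k\to\infty$, and $u_k$ with $\|u_k\|_{\epsilon_k}=1$ for which the right-hand side tends to zero. A subsequence converges weakly in $X$, and strongly in $L^2(\G_{x_1+2})$, to some $u\in\mathcal K$. By the estimate already proved, $u\ne0$. But $u=0$ on $\G_r$, which contradicts Lemma~\ref{ucp}. The same argument proves the last assertion.
\end{proof}

\begin{lemma}\label{compare}
In any quasi-cylindrical domain, $\fa_\mu$ is invertible on $H^1_0(\G)$ for $\Im\mu>0$. For $f\in L^2(\G_r)$, the solution of $\fa_\mu(u,\cdot)=\fm(f,\cdot)$ coincides on $\G_r$ with $(\Delta-\mu)^{-1}f$.
\end{lemma}
\begin{proof}
For $\mu<0$, the form is coercive and holomorphic in $\omega$ in the sector $|\arg\omega|<\theta_0$. For $\omega>0$, the change of variable $x\mapsto\gamma(x)$ turns it into the form of $\Delta-\mu$. By the identity theorem, $u=(\Delta-\mu)^{-1}f$ on $\G_r$ for $\mu<0$ and all these $\omega$.

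If $\Im\mu\ge0$ and $\mu$ is not a threshold, the arguments of Section~\ref{s4} apply with $m=0$ and $\kappa_j=\sqrt{\nu_j-\mu}$, where $\arg\kappa_j\in[-\pi/2,0]$. So $\fa_\mu$ is Fredholm of index zero, as in Lemma~\ref{apriori}. By the analytic Fredholm theorem, $u$ continues meromorphically to $\Im\mu>0$, and the coincidence on $\G_r$ persists. At a pole, the leading Laurent coefficient would be a solution of the homogeneous equation vanishing on $\G_r$. Lemma~\ref{ucp} excludes this, so $u$ exists for all $\Im\mu>0$ and all $f$. If $\phi$ is in the kernel of $\fa_\mu$, then $\fm(f,\phi)=\fa_\mu(u,\phi)=0$ for all $f\in L^2(\G_r)$. Hence $\phi=0$ by Lemma~\ref{ucp}.
\end{proof}

\begin{theorem}\label{LAP}
Let $\mu_0$ be admissible, with no oscillatory channels. The following are equivalent:
\begin{enumerate}
\item $\mathcal K=\{0\}$;
\item the limiting absorption principle holds at $\mu_0$;
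\item the PML method converges.
\end{enumerate}
If they hold, then for large $R$ the operators $\fa:X_R\to X_R^*$ have uniformly bounded inverses. For $f\in L^2(\G_r)$, both limits then coincide on $\G_r$ with the solution $u_f\in X$ of $\fa(u_f,\cdot)=\fm(f,\cdot)$.
\end{theorem}
\begin{proof}
Let $u^\epsilon$ be the solution from Lemma~\ref{compare} for $\mu=\mu_0+i\epsilon$. If $\mathcal K=\{0\}$, Lemma~\ref{apriori} gives the uniform invertibility and shows that $u^\epsilon$ and $v_R$ are bounded in $X$. Every weak limit point solves the equation for $u_f$. So both families converge to $u_f$ weakly in $X$ and strongly in $L^2(\G_r)$.

If $0\ne\phi\in\mathcal K$, let $f$ be the restriction of $\bar\phi$ to $\G_r$. It is nonzero by Lemma~\ref{ucp}. Suppose that $u^\epsilon$ or $v_R$ is bounded in $L^2(\G_r)$ along a sequence. By~\eqref{est}, a subsequence has a weak limit $u\in X$ with $\fa(u,\cdot)=\fm(f,\cdot)$. Then $\|f\|^2=\fa(u,\phi)=0$, a contradiction.
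\end{proof}

\section{Decay of solutions in infinite PMLs}\label{s6}
Here we estimate the traces $\tr_xu=(\hat u_j(x))_j\in\ell^2$ from above and from below. Integrating $\partial_x|\hat u_j|^2$, we get
\begin{equation}\label{trace}
|\tr_xu|^2\le\int_x^\infty\n(u)^2d\xi,\qquad u\in X .
\end{equation}
The decay is measured by the function
\begin{equation}\label{t}
t(x)=\int_{x_0}^x\min_j\Re\{\omega\kappa_j(\gamma(\xi))\}\,d\xi ,
\end{equation}
which tends to infinity. Away from the thresholds, $t(x)=\beta_*(x-x_0)$. Let $\mathsf D(x',x)$ be the diagonal operator in $\ell^2$ with entries $\exp(-\int_{\gamma(x)}^{\gamma(x')}\kappa_j\,dz)$.

\begin{lemma}\label{step}
Let $u\in X$, $x_1\le x\le x'$, $h=\tr_xu$, and $d=\|\fa(u,\cdot)\|_{Y_x^*}$. Then
\[
|\tr_{x'}u-\mathsf D(x',x)h|\le C(\delta(x)|h|+d),\qquad\int_x^\infty\n(u)^2d\xi\le C(|h|+d)^2 .
\]
\end{lemma}
\begin{proof}
Define $u^0$ for $\xi\ge x$ by $\tr_\xi u^0=\mathsf D(\xi,x)h$. By~\eqref{angles}, $\int_x^\infty\n(u^0)^2\le C|h|^2$. Also $\fb(u^0,v)=0$ for $v\in Y_x$. The function $u-u^0$, extended by zero, lies in $Y_x$. By Lemma~\ref{model} and~\eqref{coer}, its norm is at most $C(\delta(x)|h|+d)$. Now apply~\eqref{trace}.
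\end{proof}

\begin{proposition}\label{decay}
\begin{enumerate}
\item If $u\in X$ and $\fa(u,\cdot)$ vanishes on $Y_{x_1}$, then
$|\tr_xu|\le e^{-(1-o(1))t(x)}\|u\|_0$, where $o(1)$ is independent of $u$.
\item Let $\mathcal K=\{0\}$. There is a proper closed subspace $\mathcal N\subset L^2(\G_r)$ with the following property. For $f\notin\mathcal N$ and all large $R$ there is $g=g_R\in L^2(\G_r)$ of norm one such that
\[
|\tr_Ru_f\cdot\tr_Ru_g|\ge\tfrac12|\tr_Ru_f||\tr_Ru_g|\ge e^{-(2+o(1))t(R)} .
\]
Here the dot denotes the bilinear product in $\ell^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define $\xi_k$ by $t(\xi_k)=k$. By Lemma~\ref{step}, $|\tr_{\xi_{k+1}}u|\le(e^{-1}+o(1))|\tr_{\xi_k}u|$, and $|\tr_xu|\le C|\tr_{\xi_k}u|$ for $x\ge\xi_k$. This proves assertion~1.

The ratio of any two of the functions $\Re(\omega\kappa_j)$ has a limit in $[0,\infty]$. Let $J$ be the set of those $j$ whose ratio to the minimum in~\eqref{t} tends to $1$. It is finite and nonempty, and for large $x$ all other ratios exceed $1+c$ with some $c>0$. For $h\in\ell^2$, let $h_J$ and $h_{J^c}$ be the corresponding parts. If $h=\tr_{\xi_k}u_f$ and $h'=\tr_{\xi_{k+1}}u_f$, then Lemma~\ref{step} gives
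\begin{equation}\label{cone}
|h'_J|=e^{-1}|h_J|+o(1)|h|,\qquad|h'_{J^c}|\le e^{-1-c}|h_{J^c}|+o(1)|h| ,
\end{equation}
uniformly in $f$. Hence the open cone $\{|h_{J^c}|<\frac14|h_J|\}$ is invariant for $k\ge k_0$, with some $k_0$. If $\tr_{\xi_k}u_f$ enters the cone, then for large $R$ the trace $h=\tr_Ru_f$ satisfies
\begin{equation}\label{incone}
|h_{J^c}|\le\tfrac12|h_J|,\qquad|h_J|=e^{-(1+o(1))t(R)} .
\end{equation}
Here we used Lemma~\ref{step} once more between consecutive points $\xi_k$. If the trace never enters the cone, then $|h|\le5|h_{J^c}|$ at every step, and \eqref{cone} gives $|\tr_{\xi_k}u_f|=O(e^{-(1+c/2)k})$. So the set $\mathcal N$ of those $f$ for which it never enters is a linear subspace. It is closed because the cone is open.

We claim that $f\mapsto\tr_xu_f$ has dense range for each $x\ge x_1$. Suppose that $h\cdot\tr_xu_f=0$ for all $f$. Let $\phi\in X$ solve $\fa(\phi,v)=h\cdot\tr_xv$. Then $\fm(f,\phi)=\fa(u_f,\phi)=0$ for all $f$, so $\phi$ vanishes on $\G_r$. By Lemma~\ref{ucp}, $\phi\in Y_x$. Since $\fa(\phi,\cdot)$ vanishes on $Y_x$, \eqref{coer} gives $\phi=0$. Hence $h=0$.

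Consequently there is a subspace $\mathcal F\subset L^2(\G_r)$ of dimension $|J|$ such that $\tr_{\xi_{k_0}}u_g$ is in the cone for every nonzero $g\in\mathcal F$. In particular $\mathcal N$ is proper. The relations~\eqref{incone} hold uniformly on the unit sphere of $\mathcal F$, so $g\mapsto(\tr_Ru_g)_J$ maps $\mathcal F$ onto $\C^J$. Given $f\notin\mathcal N$, put $h=\tr_Ru_f$, and choose a unit $g\in\mathcal F$ such that $h'=\tr_Ru_g$ has $h'_J$ equal to a positive multiple of $\overline{h_J}$. Then $|h\cdot h'|\ge\frac34|h_J||h'_J|\ge\frac35|h||h'|$, and assertion~2 follows from~\eqref{incone}.
\end{proof}

\begin{corollary}\label{eig}
If no channel is of inverse square kind, then the conditions of Theorem~\ref{LAP} hold if and only if $\mu_0$ is not an eigenvalue of $\Delta$.
\end{corollary}
\begin{proof}
As $\epsilon\downarrow0$, the operator $-i\epsilon(\Delta-\mu_0-i\epsilon)^{-1}$ tends strongly to the eigenprojection at $\mu_0$. An eigenfunction cannot vanish on $\G_r$, so the limiting absorption principle fails at an eigenvalue.

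Conversely, let $0\ne\phi\in\mathcal K$, and take $f$ and $u^\epsilon$ as in the proof of Theorem~\ref{LAP}. Under our assumption, $|\kappa_j|\ge c/x$ and $t(x)\ge x^c$ for large $x$. Hence $\|u(x)\|_{L^2(\Omega)}\le Cx\,\n(u)$ for all $u\in X$, and $x\phi\in L^2(\G)$ by Proposition~\ref{decay}. Therefore $\phi\in X^\epsilon$ and
\[
\|f\|^2=\fa^\epsilon(u^\epsilon,\phi)=-i\epsilon\,\fm(u^\epsilon,\phi)=O(\epsilon\|u^\epsilon\|_0).
\]
By~\eqref{est}, $\epsilon\|u^\epsilon\|_{L^2(\G_r)}$ does not tend to zero. Thus $\mu_0$ is an eigenvalue.
\end{proof}

\section{Problem with finite PMLs}\label{s7}
We can now state the main results.

\begin{theorem}\label{main}
Let $\G$ be any quasi-cylindrical domain, and let $\mu_0\in\R$. The PML method converges exponentially if and only if $\mu_0$ is neither a threshold nor an eigenvalue of $\Delta$. In that case, let $u_F\in H^1_0(\G)$ be the solution of $\fa(u_F,\cdot)=\fm(F,\cdot)$, let $v_R$ solve~\eqref{PML}, and let $\beta_*$ be given by~\eqref{bstar}. Then the following assertions hold.
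\begin{enumerate}
\item For all $\beta,\beta'\in[0,\beta_*)$ and all large $R$,
\begin{equation}\label{upper}
\|u_F-v_R\|_{H^2(\G_r)}\le Ce^{-(\beta+\beta')R}\|e^{\beta x}F\|_{L^2(\G)},
\end{equation}
with $C$ independent of $R$ and $F$.
\item For all $F=f\in L^2(\G_r)$ outside a proper closed subspace,
\[
\lim_{R\to\infty}R^{-1}\log\|u_f-v_R\|_{L^2(\G_r)}=-2\beta_* .
\]
\end{enumerate}
\end{theorem}

For $F\in L^2(\G_r)$, the function $u_F$ is the outgoing solution on $\G_r$ by Theorem~\ref{LAP}. In the setting of~\cite{K}, the same is true when $F$ is the complex scaling of a source of the analytic class used there \cite[Theorem~6.1]{K}. The main estimate of that paper, \cite[Theorem~9.3]{K}, is the case $\beta'=0$ of~\eqref{upper}. Taking $\beta=0$, we see that the convergence is exponential even if $F$ is merely square integrable.

\begin{theorem}\label{thr}
Let $\mu_0$ be a threshold, and let $\theta\le\pi/4$. Suppose that the end is of power type or that $\mu_0$ is regular. Then the following assertions hold.
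\begin{enumerate}
\item The PML method converges if and only if the limiting absorption principle holds at $\mu_0$. In that case the two limits agree.
\item If some channel is oscillatory, both fail. If $V_1,\dots,V_m$ are all long-range, both hold if and only if $\mu_0$ is not an eigenvalue of $\Delta$.
\item If both hold, then, with $t$ as in~\eqref{t},
\[
\|u_f-v_R\|_{L^2(\G_r)}\le e^{-(2-o(1))t(R)}\|f\|_{L^2(\G_r)}
\]
uniformly in $f$. For all $f$ outside a proper closed subspace,
\[
\log\|u_f-v_R\|_{L^2(\G_r)}\sim-2t(R).
\]
\end{enumerate}
\end{theorem}

For an end of power type, $t(R)$ is asymptotic to the smallest of the following quantities, one for each $j\le m$:
\[
\begin{array}{ll}
\sqrt{q_j}\,b_j^{-1}|\omega R|^{b_j}\cos(b_j\theta)&\text{if }b_j=1-a_j/2>0,\ q_j>0,\\[2pt]
\sqrt{-q_j}\,b_j^{-1}|\omega R|^{b_j}\sin(b_j\theta)&\text{if }b_j=1-a_j/2>0,\ q_j<0,\\[2pt]
\sqrt{q_j+1/4}\,\log R&\text{if }a_j=2,\ q_j>-1/4,\\[2pt]
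\frac12\log\log R&\text{if }a_j=2,\ q_j=-1/4 .
\end{array}
\]
A straight end gives the error $R^{-1+o(1)}$. A slow taper makes the convergence faster than any power of $R$. In the last example of Remark~\ref{examples}, the method fails at every threshold.

Both theorems rest on the following formula for the leading term of the error.

\begin{lemma}\label{formula}
Suppose that the conditions of Theorem~\ref{LAP} hold. Let $f,g\in L^2(\G_r)$, let $v_R$ correspond to $f$, and put $h=\tr_Ru_f$ and $h'=\tr_Ru_g$. Then, uniformly in $f$ and $g$,
\[
\int_{\G_r}(u_f-v_R)\,g=2h\cdot h'+o(1)|h||h'|\quad\text{as }R\to\infty .
\]
\end{lemma}
\begin{proof}
Let $e_f=u_f-v_R$, and define $e_g$ in the same way. The functional $\fa(e_f,\cdot)$ vanishes on $X_R$ and on $Y_R$, and $\tr_Re_f=h$. Since $u_g-e_g\in X_R$,
\begin{equation}\label{dual}
\fm(g,e_f)=\fa(e_f,u_g)=\fa(e_f,e_g).
\end{equation}
Define $e^0$ by $\tr_xe^0=\mathsf D(x,R)h$ for $x\ge R$, and by $\tr_xe^0=\chi(x)\mathsf D(R,x)h$ for $x\le R$. Then $\|e^0\|_0\le C|h|$, and the $H^1$ norm of $e^0$ on any fixed $\G_L$ is $o(1)|h|$. Hence $\fr(e^0,v)=o(1)|h|\|v\|_0$. Integrating by parts in $\fb$ on both sides of $x=R$, we obtain
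\begin{equation}\label{jump}
\fa(e^0,v)=2h\cdot\tr_Rv+o(1)|h|\|v\|_0,\qquad v\in X .
\end{equation}
The difference $e_f-e^0$ has zero trace at $x=R$, so it lies in $X_R\oplus Y_R$. These two spaces are $\fa$-orthogonal. By Theorem~\ref{LAP} and~\eqref{coer}, $\fa$ is uniformly invertible on each of them. So \eqref{jump} implies $\|e_f-e^0\|_0=o(1)|h|$. The same argument gives $\|e_g\|_0\le C|h'|$. Now combine~\eqref{dual} with~\eqref{jump} for $v=e_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr}]
The case of an oscillatory channel is Proposition~\ref{osc} below. In the remaining cases, assertions 1 and 2 are Theorem~\ref{LAP} and Corollary~\ref{eig}. The upper bound in assertion~3 follows from Lemma~\ref{formula} and Proposition~\ref{decay}.1. The lower bound follows from Lemma~\ref{formula} and Proposition~\ref{decay}.2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
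At a threshold there is no exponential convergence, by Proposition~\ref{noexp} below. At an eigenvalue that is not a threshold there is no convergence, by Corollary~\ref{eig}. Let $\mu_0$ be neither. Then $\mathcal K=\{0\}$ and $t(R)\sim\beta_*R$, so assertion~2 follows as in the preceding proof.

Put $\mathsf F=\|e^{\beta x}F\|_{L^2(\G)}$. By Lemma~\ref{step},
\[
|\tr_{x+1}u_F|\le(e^{-\beta_*}+o(1))|\tr_xu_F|+Ce^{-\beta x}\mathsf F .
\]
Since $\beta<\beta_*$, iteration gives $|\tr_xu_F|\le Ce^{-\beta x}\mathsf F$. By the same lemma, the $H^1$ norm of $u_F$ on $\{x>R-1\}$ is at most $Ce^{-\beta R}\mathsf F$. Uniform invertibility on $X_R$ shows that $e_F=u_F-v_R$ satisfies
\[
\|e_F\|_0\le C\inf_{v\in X_R}\|u_F-v\|_0\le Ce^{-\beta R}\mathsf F .
\]
In particular, $\|e_g\|_0\le Ce^{-\beta'R}\|g\|$ for $g\in L^2(\G_{r+1})$. The identity~\eqref{dual} holds for $F$ and such $g$, and it gives $\|e_F\|_{L^2(\G_{r+1})}\le Ce^{-(\beta+\beta')R}\mathsf F$. Finally, $e_F$ solves the homogeneous Dirichlet problem locally in $\G_{r+1}$. The local elliptic estimate up to $\partial\G$ yields~\eqref{upper}.
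\end{proof}

\section{Failure of convergence at thresholds}\label{s8}
It remains to prove the two negative assertions used above, and to show that Theorem~\ref{thr}.1 does not extend to arbitrary ends.

\begin{proposition}\label{noexp}
In any quasi-cylindrical domain, the PML method does not converge exponentially at a threshold.
\end{proposition}
\begin{proof}
Suppose that it converges with a rate $\beta>0$. In this proof we use the constant decomposition $u=\sum_{j\le m}w_j\phi_j+u^\perp$, and we fix any $x_1>x_0$. For $x>x_0$, the form $\fa$ is the sum of $\int\partial_zw\cdot\partial_z\tilde w\,dz$, of the part of $\fb$ with $j>m$, and of a remainder. The integrand of the remainder is at most $\delta(x)\mathsf h(u)\mathsf h(v)$, where $\delta$ decreases to zero and $\mathsf h(u)=\|\partial_xu(x)\|_{L^2(\Omega)}+\|u(x)\|_{H^1(\Omega)}$.

Fix $\sigma\in(0,\beta/2)$ so small that the part of $\fb$ with $j>m$ remains coercive, up to $\mathsf T$, after conjugation by $e^{\pm\sigma x}$. Write $\|u\|_\pm=\|e^{\pm\sigma x}u\|_{H^1(\G_R)}$; for $w$ and $u^\perp$, the norm is taken over $x_1<x<R$. Let $u\in H^1(\G_R)$ vanish on $\partial\G$ and satisfy the equation in~\eqref{PML} with $F=f\in L^2(\G_r)$. Let $\mathcal E_\pm$ denote quantities bounded by
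\[
C_L\|u\|_{H^1(\G_L)}+C\delta(L)\|u\|_\pm\quad\text{for every }L\in(x_1+1,R),
\]
with constants independent of $u$ and $R$, and with $C$ independent of $L$.

Subtract from $\chi u^\perp$ an extension of its trace at $x=R$, supported in $x\ge R-1$. Coercivity then gives
\begin{equation}\label{perp}
\|u^\perp\|_\pm\le\mathcal E_\pm+Ce^{\pm\sigma R}|\tr_Ru^\perp| .
\end{equation}
Test functions with $v^\perp=0$ give a system $\partial_zw=p+G_1$, $\partial_zp=G_0$, where $|G_0|+|G_1|\le C\delta\,\mathsf h(u)$. We integrate it from a suitable point of $(x_1,x_1+1)$ and apply Young's inequality with the kernel $(1+x)e^{-\sigma x}$. This gives $\|w\|_-\le\mathcal E_-$. If $w(R)=0$, then $|p(R)|\le C(|w(R-1)|+\|(G_0,G_1)\|_{L^2(R-1,R)})$, and integration from $R$ gives
\begin{equation}\label{back}
\|w\|_+\le\mathcal E_++Ce^{\sigma R}|w(R-1)| .
\end{equation}
In the estimates with the minus sign, take $L$ large to absorb $C\delta(L)\|u\|_-$. Caccioppoli's inequality and the compactness argument of Lemma~\ref{apriori} yield, for large $R$,
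\begin{equation}\label{forw}
\|u\|_-\le C\bigl(\|f\|+\|u\|_{L^2(\G_r)}+e^{-\sigma R}|\tr_Ru^\perp|\bigr).
\end{equation}

By the assumed solvability, the homogeneous equation in $\G_R$ has a solution equal to $\phi_1$ at $x=R$. Normalize it in $L^2(\G_r)$, and let $R\to\infty$ in~\eqref{forw}. We obtain a solution $\phi$ of the homogeneous equation in $\G$ with $e^{-\sigma x}\phi\in H^1_0(\G)$ and $\|\phi\|_{L^2(\G_r)}=1$.

Let $f$ be the restriction of $\bar\phi$ to $\G_r$, and take $u=v_R$. By~\eqref{forw}, $v_R$ is bounded in every $H^1(\G_L)$. The function $v_R-v_{R-1}$ solves the homogeneous equation in $\G_{R-1}$. It is $O(e^{-\beta R})$ in $L^2(\G_r)$, and it equals $v_R$ at $x=R-1$. Applying~\eqref{forw} to it in $\G_{R-1}$, we get
\[
e^{\sigma R}|w(R-1)|\le C\bigl(e^{(2\sigma-\beta)R}+e^{\sigma R}|\tr_{R-1}v_R^\perp|\bigr)\le C(1+\|v_R^\perp\|_+).
\]
With~\eqref{perp} and~\eqref{back}, this gives $\|v_R\|_+\le C+\mathcal E_+$. So $\|v_R\|_+$ is bounded, and a weak limit $u$ of $v_R$ satisfies $e^{\sigma x}u\in H^1_0(\G)$. The integral $\fa(u,\phi)$ converges absolutely. It equals $1$ by the equation for $u$, and $0$ by the equation for $\phi$. This is a contradiction.
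\end{proof}

\begin{proposition}\label{osc}
Let the end be of power type, and let $\theta\le\pi/4$. If the threshold $\mu_0$ has an oscillatory channel, then the limiting absorption principle fails and the PML method does not converge.
\end{proposition}
\begin{proof}
Suppose that the principle holds, or that the method converges. For large $L$, put $(\epsilon,R)=(L^{-2},\infty)$ in the first case and $(\epsilon,R)=(0,L)$ in the second. The form $\fa^\epsilon$ is invertible on $X_R^\epsilon$, by Lemma~\ref{compare} or by assumption. Fix $x_1>x_0+1$, and fix $\sigma>0$ with $\delta(x)\le Cx^{-3\sigma}$. Put
\[
[u]=\|u\|_{H^1(\G_{x_1+1})}+\|x^{-\sigma}\n_\epsilon(u)\|_{L^2(x_1,\infty)} .
\]
By~\eqref{liou}, an oscillatory term of $\fb^\epsilon$ is the form of $\mathcal L=-\partial_z^2+q_jz^{-2}-i\epsilon$.

{\it Step 1.} Let $\Lambda(v)$ be the sum of $\fm(f,v)$, where $f\in L^2(\G_r)$, and of the integral over $x>x_1$ of a linear expression in $(v,\partial_xv)(x)$. Assume that this expression is bounded by $g(x)\n(v)$ with $x^\sigma g\in L^2$. We claim that if the solutions $u=u^L\in X_R^\epsilon$ of $\fa^\epsilon(u,\cdot)=\Lambda$ are bounded in $L^2(\G_r)$ along a sequence $L\to\infty$, then $[u^L]$ is bounded along that sequence.

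Put $\tilde g=g+\delta\,\n_\epsilon(u)$ and $\mathcal E=\|u\|_{H^1(\G_{x_1+1})}+\|x^\sigma\tilde g\|_{L^2}$. By~\eqref{angles}, applied as in Lemma~\ref{apriori}, the non-oscillatory channels contribute at most $C\mathcal E$ to $[u]$. In an oscillatory channel, $w=u_j$ satisfies
\[
\partial_zw=p+G_1,\quad\partial_zp=(q_jz^{-2}-i\epsilon)w+G_0,\qquad|G_1|\le C\tilde g,\quad|G_0|\le C(x^{-1}+\sqrt\epsilon)\tilde g .
\]
Let $H$ be a large constant. For $x\le\min(R,HL)$, the vector $Z=(z^{-1/2}w,z^{1/2}p)$ obeys
\[
\partial_zZ=z^{-1}\mathsf MZ+O(\epsilon x|Z|+x^{-1/2}\tilde g),\qquad\mathsf M=\begin{pmatrix}-1/2&1\\q_j&1/2\end{pmatrix}.
\]
The eigenvalues of $\mathsf M$ are distinct and purely imaginary, so $z^{\pm\mathsf M}$ is bounded. Gronwall's inequality gives $|Z|\le C\mathcal E$, and hence $\n_\epsilon(w)\le C(x^{-1/2}\mathcal E+\tilde g)$ in this range. If $R=\infty$, then for $x>HL$ the term $q_jz^{-2}$ is small compared with $\epsilon$. There the form of $\mathcal L$, evaluated on $(w,\bar w)$, has real part at least $c\int\n_\epsilon(w)^2$. Since $|w(HL)|\le CL^{1/2}\mathcal E$, this range contributes at most $C\mathcal E$ as well.

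Thus $[u]\le C\mathcal E$. For any $x_2>x_1$,
\[
\|x^\sigma\delta\,\n_\epsilon(u)\|_{L^2}\le C_{x_2}\|u\|_{H^1(\G_{x_2})}+Cx_2^{-\sigma}[u].
\]
For large $x_2$ the last term is absorbed, and we get $[u]\le C(1+\|u\|_{L^2(\G_{x_2+1})})$. The compactness argument of Lemma~\ref{apriori} proves the claim.

{\it Step 2.} Fix an oscillatory channel $j$, and put $\tau=\sqrt{-q_j-1/4}$. In the two cases, respectively, consider the solutions
\[
\psi^L=z^{1/2}K_{i\tau}(e^{-i\pi/4}z/L),\qquad\psi^L=z^{1/2}\sin\bigl(\tau\log(z/\gamma(L))\bigr)
\]
of $\mathcal L\psi=0$ for $x<R$. Here $K_{i\tau}$ is the Macdonald function. Let $\Psi^L\in X_R^\epsilon$ have the coordinate $\chi\psi^L$ in channel $j$ and zero in the other channels. The asymptotics of $K_{i\tau}$ at $0$ and at $\infty$ give $\n_\epsilon(\Psi^L)\le Cx^{-1/2}$. Locally uniformly,
\[
\psi^L=z^{1/2}\bigl(c_+(z/L)^{i\tau}+c_-(z/L)^{-i\tau}\bigr)+o(1)
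\]
with constants $c_\pm\ne0$. Along the sequence I defined by $L^{i\tau}=1$ and the sequence II defined by $L^{i\tau}=i$, the functions $\psi^L$ therefore have linearly independent limits $\psi^{\rm I}$ and $\psi^{\rm II}$.

For $v\in X_R^\epsilon$ we have
\[
\Lambda^L(v):=\fa^\epsilon(\Psi^L,v)=\int_{x_1<x<x_1+1}\mathcal L(\chi\psi^L)\,v_j\,dz+\fr^\epsilon(\Psi^L,v).
\]
Define $\Psi^{\rm I},\Psi^{\rm II},\Lambda^{\rm I},\Lambda^{\rm II}$ by the corresponding formulas with $\epsilon=0$. The integrands of the remainders are at most $Cx^{-3\sigma-1/2}\n_\epsilon(v)$. So $\Lambda^{\rm I}$ is of the type considered in Step~1. Moreover, the tails of these integrals are uniformly small when $[v]$ is bounded, which justifies the passages to the limit below.

Let $u_f^L$ be the solution with source $f\in L^2(\G_r)$. It converges in $L^2(\G_r)$ by assumption. By Step~1 and Lemma~\ref{ucp}, it converges weakly in every $H^1(\G_{x_2})$ to a function $u_f$. We have $\Lambda^L(u_f^L)=\fm(f,\Psi^L)=0$, and the limit along I gives $\Lambda^{\rm I}(u_f)=0$.

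Now let $w^L\in X_R^\epsilon$ solve $\fa^\epsilon(w^L,\cdot)=\Lambda^{\rm I}$, with $L$ in the sequence II. Then $\fm(f,w^L)=\Lambda^{\rm I}(u_f^L)\to0$ for all $f$, so $w^L\to0$ weakly in $L^2(\G_r)$. By Step~1, $[w^L]$ is bounded. Any weak local limit point vanishes on $\G_r$ and satisfies the same equation as $\Psi^{\rm I}$. By Lemma~\ref{ucp}, it equals $\Psi^{\rm I}$. The identity $\Lambda^L(w^L)=\Lambda^{\rm I}(\Psi^L)$ becomes, in the limit, $\Lambda^{\rm II}(\Psi^{\rm I})=\Lambda^{\rm I}(\Psi^{\rm II})$. But $\fr$ is symmetric, so the two sides differ by the Wronskian of $\psi^{\rm I}$ and $\psi^{\rm II}$, which is not zero.
\end{proof}

\begin{theorem}\label{counter}
There is a quasi-cylindrical domain in $\R^2$, with $\Omega=(0,\pi)$, for which the following holds with $r=1$ and $\theta_0=\pi/4$. The threshold $\mu_0=1$ is not an eigenvalue, and the limiting absorption principle holds at $\mu_0$. However, for every $\omega$ in a dense $G_\delta$ subset of the sector $0<\arg\omega<\pi/4$, there is $f\in L^2(\G_r)$ such that $v_R$ is unbounded in $L^2(\G_r)$ as $R\to\infty$.
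\end{theorem}
\begin{proof}
Let $\G^0\subset(-1/2,\infty)\times(0,\pi)$ be a smooth domain that coincides with the strip for $x>0$. Consider functions $\psi$ that are holomorphic in $\Re z>-1$, tend to $1$ at infinity, and satisfy $0<\psi\le1$ on the real axis. Let $\G^\psi$ be the image of $\G^0$ under $(x,y)\mapsto(x,\psi(x)y)$. We keep $\sup|\psi-1|$ so small that \eqref{rlarge} holds, and we pull all forms $\fa^\psi$ back to $\G^0$.

Since $\G^\psi$ lies in a half-strip of width $\pi$, Hardy's inequality gives $\Delta-1\ge\frac14(x+1)^{-2}$, where $x$ is the first Cartesian coordinate. So $1$ is not an eigenvalue, and $\mathsf S=(\Delta-1)^{-1/2}:L^2(\G_r)\to L^2(\G^\psi)$ is bounded. The restricted resolvent $\mathsf S^*(\Delta-1)(\Delta-1-i\epsilon)^{-1}\mathsf S$ converges strongly. Thus the limiting absorption principle holds for every such $\psi$.

We shall use the following observation. Let a holomorphic family $\mathcal A(\omega)$ of Fredholm operators be invertible on a circle and singular at some point inside it. Then $\oint\omega^k\mathcal A(\omega)^{-1}d\omega\ne0$ for some $k\ge0$. Hence every holomorphic family that is close enough to $\mathcal A$ on the circle is also singular somewhere inside it.

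{\it Step 1.} Suppose that $\psi-1$ is a power series in $1/z$ near infinity and is $O(z^{-3})$. Let $\mathcal D$ be a disk in the sector. We construct functions $\psi_T$ of the same kind, with $\psi_T\to\psi$ uniformly as $T\to\infty$, such that for large $T$ the problem~\eqref{PML} for $\psi_T$ with $R=T$ is singular at some $\omega\in\mathcal D$.

On $H^1_0(0,1)$ consider
\[
\mathfrak q_\omega(w,\tilde w)=\int_0^1\bigl(\omega^{-1}w'\tilde w'+\omega W(\omega\xi)w\tilde w\bigr)d\xi .
\]
This form is invertible for $\omega>0$ if $W\ge0$ on $\R_+$. Let $\omega_0$ be the center of $\mathcal D$, let $p=\pi/\arg\omega_0-2>2$, and let $E$ be the first Dirichlet eigenvalue of $-w''=E\xi^pw$. For $W(\zeta)=E|\omega_0|^{-p-2}\zeta^p$, the form $\mathfrak q_{\omega_0}$ is singular. By the observation, for a small $\varsigma>0$ the choice
\[
W(\zeta)=E|\omega_0|^{-p-2}\zeta^p(1+\varsigma\zeta)^{-p-3}
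\]
still gives a singular point in $\mathcal D$. Surround it by a circle $\Gamma\subset\mathcal D$ on which $\mathfrak q_\omega$ is invertible, and put
\[
\psi_T(z)=\psi(z)-\tfrac12T^{-2}W((z+1)/T).
\]

For $\psi$ we have $V=o(z^{-2})$ and $\Phi_1=\phi_1+O(z^{-3})$. So, with $u=w\phi_1+u^\perp$, the norm of $X$ is equivalent on the end to the norm whose square is
\[
\int(|w'|^2+x^{-2}|w|^2)\,dx+\|u^\perp\|^2_{H^1},
\]
and this does not depend on $\omega$. The form $\fa^\psi$ is holomorphic in $\omega$ on this space. By Theorem~\ref{LAP} and compactness of $\Gamma$, it is invertible on $X_T$ uniformly in $\omega\in\Gamma$ and large $T$.

In the present case $\rho=\psi$, $A_{00}=\psi$, $A_{01}=-\psi'y$, and $A_{11}=(1+\psi'^2y^2)/\psi$. For $x\le T$ we have $\psi_T-\psi=O(T^{-2})$ and $\psi_T'-\psi'=O(T^{-3})$. Also $\|w\|_{L^2}\le CT\|u\|_0$ on $X_T$. Therefore, uniformly in $\omega\in\Gamma$ and $u,v\in X_T$,
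\begin{equation}\label{bump}
\fa^{\psi_T}(u,v)=\fa^\psi(u,v)+\omega T^{-2}\int_{x_0}^TW(\omega x/T)\,w\tilde w\,dx+o(1)\|u\|_0\|v\|_0 .
\end{equation}

Let $u_T\in X_T$ be bounded. The rescaled functions $T^{-1/2}w(T\xi)$, cut off near $x=x_0$, are bounded in $H^1_0(0,1)$. A subsequence converges weakly and uniformly to some $w_\infty$. If the parameter tends to $\omega\in\Gamma$, then by~\eqref{bump}, for $h\in C_c^\infty(0,1)$,
\[
\fa^{\psi_T}\bigl(u_T,T^{1/2}h(x/T)\phi_1\bigr)\to\mathfrak q_\omega(w_\infty,h).
\]
Suppose that $\fa^{\psi_T}(u_T,\cdot)\to0$ in $X_T^*$. Then $w_\infty=0$, so the integral in~\eqref{bump} tends to zero in $X_T^*$ as well, and $\|u_T\|_0\to0$. Hence $\fa^{\psi_T}$ is uniformly invertible on $X_T$ for $\omega\in\Gamma$ and large $T$.

The functionals $v\mapsto T^{-3/2}\int h(x/T)\tilde w\,dx$ are uniformly bounded on $X_T$. By the same limit relation, the matrix elements of $(\fa^{\psi_T})^{-1}$ between two such functionals converge boundedly on $\Gamma$ to the corresponding matrix elements of $\mathfrak q_\omega^{-1}$. For suitable functionals and some $k$, the integral of the limit against $\omega^k\,d\omega$ over $\Gamma$ is nonzero. Thus, for large $T$, $\fa^{\psi_T}$ is singular on $X_T$ at some point inside $\Gamma$.

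{\it Step 2.} Let $\{\mathcal D_k\}$ be a sequence of disks in which every member of a countable base of the sector occurs infinitely often. Starting from $\psi=1$, apply Step~1 to these disks in turn. Take $T_k\to\infty$ so fast that the corrections are uniformly summable with a small sum. By the observation, we can also ensure that the later corrections do not remove the singularity already created in $\mathcal D_k$ for $R=T_k$. The limit $\psi$ defines a quasi-cylindrical domain. For each $k$, the values of $\omega$ at which \eqref{PML} is singular for some $R>k$ are dense in the sector.

At such a value, the inverse of $\fa$ on $H^1_0(\G_R)$ has a pole in $\omega$. The leading Laurent coefficient is a nonzero symmetric operator with range in the kernel of $\fa$. By symmetry and Lemma~\ref{ucp}, it remains nonzero as an operator in $L^2(\G_r)$. So the map $f\mapsto v_R$ in $L^2(\G_r)$ has a pole too. Hence the set of $\omega$ for which this map exists and has norm greater than $k$ for some $R>k$ is open and dense. Baire's theorem and the uniform boundedness principle complete the proof.
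\end{proof}

\begin{thebibliography}{99}
\bibitem{BBL} E. B\'ecache, A.-S. Bonnet-Ben Dhia, and G. Legendre, {\it Perfectly matched layers for the convected Helmholtz equation}, SIAM J. Numer. Anal., 42 (2004), pp.~409--433.
\bibitem{Ber} J.-P. B\'erenger, {\it A perfectly matched layer for the absorption of electromagnetic waves}, J. Comput. Phys., 114 (1994), pp.~185--200.
\bibitem{Cal} A. P. Calder\'on, {\it Uniqueness in the Cauchy problem for partial differential equations}, Amer. J. Math., 80 (1958), pp.~16--36.
\bibitem{CD} T. J. Christiansen and K. Datchev, {\it Wave asymptotics for waveguides and manifolds with infinite cylindrical ends}, arXiv:1705.08972.
\bibitem{FS} S. Fournais and E. Skibsted, {\it Zero energy asymptotics of the resolvent for a class of slowly decaying potentials}, Math. Z., 248 (2004), pp.~593--633.
\bibitem{GLS} J. Galkowski, D. Lafontaine, and E. A. Spence, {\it Perfectly-matched-layer truncation is exponentially accurate at high frequency}, arXiv:2105.07737.
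\bibitem{Hal} M. Halla, {\it Analysis of radial complex scaling methods: scalar resonance problems}, arXiv:2007.09636.
\bibitem{HN} T. Hohage and L. Nannen, {\it Convergence of infinite element methods for scalar waveguide problems}, BIT, 55 (2015); arXiv:1409.6450.
\bibitem{Hor} L. H\"ormander, {\it Linear Partial Differential Operators}, Springer, Berlin, 1963.
\bibitem{K} V. Kalvin, {\it Limiting absorption principle and perfectly matched layer method for Dirichlet Laplacians in quasi-cylindrical domains}, SIAM J. Math. Anal., 44 (2012); arXiv:1110.4912.
\bibitem{K2} V. Kalvin, {\it Analysis of perfectly matched layer operators for acoustic scattering on manifolds with quasicylindrical ends}, J. Math. Pures Appl., 100 (2013); arXiv:1212.5707.
\bibitem{Kim} S. Kim, {\it Error analysis of PML-FEM approximations for the Helmholtz equation in waveguides}, ESAIM Math. Model. Numer. Anal., 53 (2019), pp.~1191--1222.
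\bibitem{RT} S. Richard and R. Tiedra de Aldecoa, {\it Resolvent expansions and continuity of the scattering matrix at embedded thresholds: the case of quantum waveguides}, arXiv:1402.0373.
\bibitem{SW} E. Skibsted and X. P. Wang, {\it Two-body threshold spectral analysis, the critical case}, arXiv:1006.2676.
\bibitem{TXY} Y. Tan, L. Xu, and T. Yin, {\it A new frequency-time hybrid RPML-BIE solver with few-mode corrections for the wave-equation problems in nonuniform closed waveguides}, arXiv:2611.30579.
\bibitem{Yaf} D. R. Yafaev, {\it The low energy scattering for slowly decreasing potentials}, Comm. Math. Phys., 85 (1982), pp.~177--196.
\end{thebibliography}
\end{document}
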